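# Fubini measures beyond fiberable sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Dries proved that a Fubini measure on a stably embedded set $C$ extends uniquely to the definable sets fiberable over $C$. We weaken the hypothesis of this theorem and give criteria for extension to all co-analyzable interpretable sets. Our main result goes beyond co-analyzability: in a differentially closed field, every Fubini measure on the constants extends to *all* definable sets of finite Morley rank, and this domain is optimal. The proof rests on a Bézout formula: counted with multiplicity, the solutions of an algebraic differential equation have Euler characteristic equal to its total degree.

## 1. Introduction

Semirings are commutative. Differential fields are ordinary and of characteristic $0$. "Definable" allows parameters.

A *class* is a collection of definable or interpretable sets closed under definable subsets, products, and finite unions within a sort. A function into a semiring $A$ is *constructible* if it has finite range and definable level sets. Given a map $\mu$ from a class to $A$, put $\int_X g\,d\mu=\sum_a a\,\mu(g^{-1}(a))$ for constructible $g\colon X\to A$. As in [3], $\mu$ is a *Fubini measure* if:

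* **(M1)** $\mu(\emptyset)=0$, singletons have measure $1$, and $\mu$ is additive on disjoint unions.
* **(M2)** For each definable map $f\colon X\to X'$ between members of the class, $x'\mapsto\mu(f^{-1}(x'))$ is constructible and has integral $\mu(X)$.

Integrals of constructible functions are then linear and can be computed fiberwise. The ring-valued case is closely related to the strong Euler characteristics of Krajíček and Scanlon [7].

Let $C$ be a $0$-definable subset of a structure $M$, with $|C|\ge2$. Let $\operatorname{Def}(C)$ be the class of definable subsets of powers of $C$. Let $\operatorname{Def}(C^{\rm eq})$ be the class generated by the quotients of these powers by $0$-definable equivalence relations. The next two notions are tested in a sufficiently saturated elementary extension.

* A set is *$0$-step fiberable* over $C$ if it embeds definably in some $C^n$. It is *$(r+1)$-step fiberable* if it admits a definable map whose image and fibers are $r$-step fiberable [3].
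* A set is *co-analyzable in $0$ steps* if it is finite. It is *co-analyzable in $r+1$ steps* if it is the union of a definable family, indexed by $C$, of sets co-analyzable in $r$ steps [5].

Write $\operatorname{Co}(C)$ for the class of co-analyzable interpretable sets. It contains the fiberable sets and is closed under definable images.

### Previous results

**Theorem** (van den Dries [3, Theorem 1.1]). *If $C$ is stably embedded, every Fubini measure on $\operatorname{Def}(C)$ extends uniquely to the sets fiberable over $C$.*

This theorem and its many-sorted form in [3] are the strongest extension results of this kind known to me. The two principal applications are to transseries and to differentially closed fields, with $C$ the constant field.

In a differentially closed field, fiberable sets have finite Morley rank, but many sets of finite rank are not fiberable. The theorem covers no strongly minimal set orthogonal to the constants, such as the solution set of $y'=y^3-y^2$ or of the first Painlevé equation.

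### New results

Call a Fubini measure on $\operatorname{Def}(C)$ *uniform* if $p\mapsto\mu(S_p)$ is constructible for every definable $S\subseteq M^k\times C^n$. Stable embeddedness implies uniformity, because the sets $S_p$ can then be reparametrized by a power of $C$. The converse fails: consider dimension on $C=\mathbb Q$ in $(\mathbb R,<,\mathbb Q)$.

**Theorem A.** *Let $\mu$ be a uniform Fubini measure on $\operatorname{Def}(C)$.*

1. *$\mu$ extends uniquely to the sets fiberable over $C$.*
2. *If $\mu(X)$ is invertible for every nonempty definable $X\subseteq C$, then $\mu$ extends uniquely to $\operatorname{Co}(C)$.*
3. *If $C$ is stably embedded, every Fubini measure on $\operatorname{Def}(C^{\rm eq})$ extends uniquely to $\operatorname{Co}(C)$. In particular, if the induced structure on $C$ also eliminates imaginaries, then $\mu$ extends uniquely to $\operatorname{Co}(C)$.*

Parts 1 and 3 are within reach of the methods of [3]. Part 2 replaces fibrations by partitions of unity, and we prove all three parts together.

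For a nonzero differential polynomial $P(Y)$, let $\deg P$ be its total degree in $Y,Y',Y'',\dots$. Let $\operatorname{mul}_yP$ be the least total degree of a monomial of $P(y+Y)$. This is positive exactly on the zero set $Z(P)$. The following is our main theorem.

**Theorem B.** *Let $K$ be a differentially closed field with constant field $C$. Let $\operatorname{Fin}(K)$ be the class of definable sets of finite Morley rank.*

1. *For every semiring $A$, every $A$-valued Fubini measure on $\operatorname{Def}(C)$ extends to a Fubini measure on $\operatorname{Fin}(K)$.*
2. *There is a unique $\mathbb Z$-valued Fubini measure $\chi$ on $\operatorname{Fin}(K)$ such that*
$$\int_{Z(P)}\operatorname{mul}_yP\;d\chi(y)=\deg P\qquad\text{for all nonzero }P\in K\{Y\}.\tag{1}$$
3. *No strictly larger class of definable sets that is closed under coordinate projections carries a Fubini measure with values in a nonzero ring.*

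On fiberable sets these extensions necessarily agree with those of [3]. I do not claim uniqueness on $\operatorname{Fin}(K)$ without the normalization (1).

To construct $\chi$ we count solutions in a different field. A *closed $H$-field* is a Liouville closed, $\omega$-free, newtonian $H$-field [1]. The field $\mathbb T$ of transseries is an example. In such a field, Theorem A(3) extends the semialgebraic Euler characteristic of the constants to a Fubini measure $E$ on all co-analyzable interpretable sets.

**Theorem C.** *Let $H$ be a closed $H$-field, and identify $L=H[i]$ with $H^2$. For every nonzero $P\in L\{Y\}$, with zero set $Z(P)\subseteq L$,*
$$\int_{Z(P)}\operatorname{mul}_yP\;dE(y)=\deg P .$$

For complex transseries, van der Hoeven [6] proved that there are *at least* $\deg P$ solutions, counted with multiplicity. Theorem C is an exact count, valid also when there are infinitely many solutions.

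## 2. Proof of Theorem A

Take $\mathbb M\succcurlyeq M$ that is $\kappa$-saturated, where $\kappa$ exceeds the number of formulas over $M$. We work in $\mathbb M^{\rm eq}$.

Call a set of tuples *open* if it is a union of $M$-definable sets. Open conditions are closed under disjunctions, finite conjunctions and existential quantifiers. By saturation they are also closed under bounded quantifiers $\forall y\in Y_p$, where $(Y_p)$ is an $M$-definable family. A nonempty open set has a point in $M^{\rm eq}$.

A *measured class* is a class $\mathcal C$ in $\mathbb M^{\rm eq}$, containing the finite sets and closed under definable bijections, together with a Fubini measure $\mu$ satisfying:

* **(O)** For each $M$-definable family $(X_p)$ and each $a\in A$, the set $\{p: X_p\in\mathcal C,\ \mu(X_p)=a\}$ is open.

By saturation, (O) makes $p\mapsto\mu(X_p)$ constructible for every definable family of members of $\mathcal C$, whatever its parameter set. Hence integrals of constructible functions depend constructibly on parameters. For an $M$-definable family the level sets are $M$-definable. So $\mu$ induces a Fubini measure, in the structure $M$, on the $M$-definable members of $\mathcal C$.

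A *chart* for a definable set $X$ is a triple $(Y,R,w)$ such that:

* $Y\in\mathcal C$, the set $R\subseteq X\times Y$ is definable, and the sections $R^y\subseteq X$ belong to $\mathcal C$ and cover $X$;
* $w\colon X\times Y\to A$ is constructible, vanishes outside $R$, and satisfies $\int_Yw(x,y)\,d\mu(y)=1$ for every $x\in X$.

For example, a definable map $X\to Y\in\mathcal C$ with fibers in $\mathcal C$ gives a chart: take its graph, with weight $1$. Let $\mathcal C^+$ consist of the sets having a chart.

**Lemma 2.1.** *The measure $\mu$ extends to $\mathcal C^+$, making it a measured class.*

*Proof.* Charts can be restricted to subsets, transported along bijections, and multiplied. For a disjoint union, take the disjoint union of the bases. Members of $\mathcal C$ have charts with one-point base. So $\mathcal C^+$ is a class containing $\mathcal C$ and closed under definable bijections.

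Given a chart for $X$ and a constructible $g\colon X\to A$, put
$$I(g)=\int_{y\in Y}\int_{x\in R^y}g(x)\,w(x,y).\tag{2}$$
Let $f\colon X\to X'$ be definable, and let $I'$ come from a chart $(Y',R',w')$ for $X'$. The function $G(x')=I(g\cdot1_{f^{-1}(x')})$ is constructible. Using Fubini only within $\mathcal C$, we get
$$\begin{aligned}
I'(G)&=\int_{y'\in Y'}\int_{x'\in (R')^{y'}}\int_{y\in Y}\int_{x\in R^y\cap f^{-1}(x')}g(x)\,w(x,y)\,w'(x',y')\\
&=\int_{y'\in Y'}\int_{y\in Y}\int_{x\in R^y}g(x)\,w(x,y)\,w'(f(x),y')\\
&=\int_{y\in Y}\int_{x\in R^y}g(x)\,w(x,y)\int_{y'\in Y'}w'(f(x),y')\;=\;I(g).
\end{aligned}$$
If $f$ is the identity, then $G=g$. Thus $I$ does not depend on the chart, and we may define $\mu(X)=I(1)$. This extends the given measure and satisfies (M1). The computation with $g=1$ proves (M2).

It remains to check (O). The assertion "$X_p\in\mathcal C^+$ and $\mu(X_p)=a$" is witnessed by a set $Y$, a relation $R$ projecting onto $X_p$, finite definable partitions $(W_i)$ of $R$, $(V_j)$ of $X_p$ and $(Y_k)$ of $Y$, and elements $w_i,b_{ij},c_{ik},d_k\in A$, such that
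$$\mu((W_i)_x)=b_{ij}\ \ (x\in V_j),\qquad \mu(W_i^y)=c_{ik}\ \ (y\in Y_k),\qquad\mu(Y_k)=d_k,$$
$$\sum_iw_ib_{ij}=1\ \text{ for all } j,\qquad\sum_{i,k}w_ic_{ik}d_k=a.$$
Each equation involving $\mu$ includes the assertion that the set lies in $\mathcal C$. For fixed defining formulas and fixed elements of $A$, this is an open condition on $p$ and the parameters of the formulas. Projecting and taking the union gives (O). ∎

*Proof of Theorem A.* First transfer $\mu$ to $\mathbb M$. For $0$-definable $S$, give $S_p$ measure $a$ when $p$ satisfies the formula defining $\{p:\mu(S_p)=a\}$ in $M$. Independence of the presentation, and each instance of (M1) and (M2), are first-order statements about these level sets. They therefore persist in $\mathbb M$.

Closing under definable bijections gives a measured class $\mathcal C_0$. Put $\mathcal C_{r+1}=\mathcal C_r^+$. By Lemma 2.1, $\bigcup_r\mathcal C_r$ is a measured class.

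(1) Using graph charts, induction shows that every $r$-step fiberable set lies in $\mathcal C_r$.

(2) We show by induction that sets co-analyzable in $r$ steps lie in $\mathcal C_r$. Suppose $X=\bigcup_{c\in C}R^c$ with all $R^c\in\mathcal C_r$. Each $R_x\subseteq C$ is nonempty. Its measure is that of some nonempty subset of $C$ in $M$, and so is invertible. Setting $w(x,c)=\mu(R_x)^{-1}$ on $R$ gives a chart for $X$.

(3) By stable embeddedness, any definable family of subsets of a sort of $C^{\rm eq}$ can be reparametrized by a power of $C$. A Fubini measure on $\operatorname{Def}(C^{\rm eq})$ is therefore constructible in all definable families, and we can build $\mathcal C_0$ from it in the same way.

Let $X=\bigcup_cR^c$ as in (2). Choose a $0$-definable $T\subseteq C^k\times C$ such that each $R_x$ equals some $T_d$. Put $d\sim d'$ when $T_d=T_{d'}$. Sending $x$ to the class of such a $d$ defines a map $X\to C^k/{\sim}$. Each fiber is contained in some $R^c$, so the graph is a chart. Under elimination of imaginaries, each member of $\operatorname{Def}(C^{\rm eq})$ is in definable bijection with a member of $\operatorname{Def}(C)$, which gives the last assertion.

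For uniqueness, note that "$r$-step fiberable" and "co-analyzable in $r$ steps" are open conditions, by induction on $r$. So for $M$-definable $X$ the charts above can be chosen over $M$. For any extension $\nu$, Fubini on $X\times Y$ gives $\nu(X)=\int_Y\int_{R^y}w$. By induction on $r$, this determines $\nu(X)$. ∎

The construction commutes with elementary extension, since one $\mathbb M$ can serve for both structures.

**Remarks.** Part 2 applies to every uniform dimension function, that is, every uniform Fubini measure with values in $(\mathbb N\cup\{-\infty\},\max,+)$. Indeed, enlarge $\mathbb N$ to $\mathbb Z$, and note that nonempty sets have dimension at least $0$ by (M1). Part 2 also applies to uniform dimension–measure pairs of the kind studied in [8], viewed in the semifield $(\mathbb Z\times\mathbb R^{>0})\cup\{0\}$.

Some hypothesis is needed to reach $\operatorname{Co}(C)$. A pure infinite set $C$ has a counting measure with values in $\mathbb Z[t]$ and $\mu(C)=t$. It cannot extend to the set of two-element subsets of $C$, because $t(t-1)/2\notin\mathbb Z[t]$.

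## 3. Proof of Theorem C

### Results used

An *$H$-field* is an ordered differential field, with constant field $\mathbf k$, satisfying two conditions: $f>\mathbf k$ implies $f'>0$, and the convex hull of $\mathbf k$ is the sum of $\mathbf k$ and its maximal ideal. We use the following results of Aschenbrenner, van den Dries and van der Hoeven.

* **(H1)** Closed $H$-fields form an elementary class, and every $H$-field extends to one [1, §14.5 and Chapter 16].
* **(H2)** In a closed $H$-field $H$, the definable subsets of $\mathbf k^n$ are the semialgebraic sets of the real closed field $\mathbf k$ [1, 16.0.2].
* **(H3)** A definable subset of $H^n$ is co-analyzable relative to $\mathbf k$ if and only if all its points in elementary extensions are differentially algebraic over $H$ [2, Lemma 1.1 and Proposition 6.2].

By (H2) and Theorem A(3), the semialgebraic Euler characteristic [4, Chapter 4] extends to a Fubini measure $E$ on $\operatorname{Co}(\mathbf k)$. The constant field of $L=H[i]$ is $C_L=\mathbf k[i]$, and
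$$E(C_L^\times)=(-1)^2-1=0.$$
If $u+iu_1$ is differentially algebraic over $H$, then so is its conjugate, and hence so are $u$ and $u_1$. Thus $Z(P)\in\operatorname{Co}(\mathbf k)$ by (H3).

The field $L$ is algebraically closed, d-valued of $H$-type, $\omega$-free and newtonian [1, 10.1.23, 11.7.23, 14.5.7]. Its valuation $v\colon L^\times\to\Gamma$ is interpretable in $H$. The group $\Gamma$ is nontrivial and divisible. The valuation ring is $\mathcal O=C_L+\mathfrak o$, where $\mathfrak o$ is the maximal ideal.

For a differential polynomial $Q$, let $Q^\phi$ denote $Q$ rewritten in terms of the derivation $\phi^{-1}\partial$. This is an invertible linear change of the variables $Y,Y',\dots$. Rescaling the derivation changes neither the definable sets, the constants, degrees nor multiplicities. So we may assume that the derivation is small, as in [1, Chapter 13].

As in [1], "eventually" means for all active $\phi$ of sufficiently large valuation. We give differential polynomials the Gauss valuation, and write $Q_j$ for the homogeneous part of degree $j$. The *Newton multiplicity* $\operatorname{nmul}Q$ and the *Newton degree* $\operatorname{ndeg}Q$ are the eventual values of the least and the greatest $j$ with $v(Q_j^\phi)=v(Q^\phi)$. For nonzero $Q\in L\{Y\}$ we have:

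* **(N1)** The substitution $Y\mapsto a+uY$ with $u\in\mathcal O^\times$ preserves $\operatorname{ndeg}$ if $a\in\mathcal O$, and preserves $\operatorname{nmul}$ if $a\in\mathfrak o$. If $g,h\in L^\times$ and $vg>vh$, then $\operatorname{ndeg}Q(gY)\le\operatorname{nmul}Q(hY)$ [1, §11.2].
* **(N2)** There are a nonzero $D\in C_L[Y]$ and $s\in\mathbb N$ such that, eventually, a scalar multiple of $Q^\phi$ equals $D(Y)(Y')^s$ plus terms with coefficients in $\mathfrak o$ [1, 13.0.1].
* **(N3)** If $j\ne k$ and $Q_j,Q_k\neq0$, there is $g\in L^\times$ such that eventually $v(Q_j(gY)^\phi)=v(Q_k(gY)^\phi)$ [1, 13.0.3].
* **(N4)** If $(b_j)$ is a pseudocauchy sequence in $L$ and $\operatorname{ndeg}Q\big(b_j+(b_{j+1}-b_j)Y\big)\ge1$ for all $j$, then $(b_j)$ has a pseudolimit in $L$.

For (N4): otherwise [1, 11.4.12 and 11.4.8] give a proper immediate differentially algebraic asymptotic extension of $L$, contradicting [1, 14.0.2]. No saturation or completeness of $L$ is required.

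### Counting zeros in balls

Fix $P\ne0$. For closed and open balls put
$$N(a+g\mathcal O)=\operatorname{ndeg}P(a+gY),\qquad N(a+g\mathfrak o)=\operatorname{nmul}P(a+gY).$$
We also regard $L$ as an open ball, with $N(L)=\deg P$. By (N1), $N$ is well defined and monotone under inclusion. Moreover $N(B)\ge\operatorname{mul}_aP$ for $a\in B$.

For definable $S\subseteq L$ put
$$z(S)=\int_{S\cap Z(P)}\operatorname{mul}_yP\;dE(y).$$
We shall prove that $z(B)=N(B)$ for every open ball $B$.

For a fixed center $a$ and $\gamma=vg$, put
$$S_\gamma=\{y:v(y-a)=\gamma\},\qquad J(\gamma)=N(a+g\mathcal O)-N(a+g\mathfrak o).$$
The next lemma is the usual Newton diagram; compare [1, §13.5].

**Lemma 3.1.** *The function $J$ has finite support. For each open ball $B\ni a$,*
$$N(B)=\operatorname{mul}_aP+\sum_{\gamma:\ S_\gamma\subseteq B}J(\gamma).$$

*Proof.* Translate so that $a=0$. For $j<k$ with $P_j,P_k\ne0$, let $\gamma_{jk}$ be the valuation of an element given by (N3). Apply (N1) to $P_j+P_k$. It shows that $v(P_j(gY)^\phi)$ is eventually less than, equal to, or greater than $v(P_k(gY)^\phi)$ according as $vg>\gamma_{jk}$, $vg=\gamma_{jk}$, or $vg<\gamma_{jk}$.

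The finitely many $\gamma_{jk}$ cut $\Gamma$ into open intervals. On each interval a single homogeneous part dominates, so $J=0$ there. Its degree is $\deg P$ on the leftmost interval and $\operatorname{mul}_0P$ on the rightmost. At a cut point, the greatest dominant degree is the one dominating just to the left, and the least is the one dominating just to the right. The sum therefore telescopes. ∎

Call an open ball $B$ *bad* if $z(B)\ne N(B)$. A bad ball has $N(B)\ge1$, since $N(B)=0$ forces $B\cap Z(P)=\emptyset$.

**Lemma 3.2.** *If $B$ is bad and $a\in L$, then $B$ contains a bad open ball that omits $a$.*

*Proof.* Suppose not. Then $a\in B$, and $z=N$ on all open balls contained in $B\setminus\{a\}$.

Let $S_\gamma\subseteq B$ and $vg=\gamma$. Take $D$ and $s$ from (N2) for $P(a+gY)$. Substituting $c+Y$ for $Y$, with $c\in C_L$, gives
$$N(a+cg+g\mathfrak o)=\operatorname{mul}_cD+s.$$
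Also $N(a+g\mathcal O)=\deg D+s$.

The balls $a+cg+g\mathfrak o$ with $c\neq0$ are the fibers of a definable map $S_\gamma\to C_L^\times$, and none of them is bad. Since $E(C_L^\times)=0$ and $C_L$ is algebraically closed, Fubini gives
$$z(S_\gamma)=\int_{C_L^\times}(\operatorname{mul}_cD+s)\,dE(c)=\deg D-\operatorname{mul}_0D=J(\gamma).$$

Now apply Fubini to the map $y\mapsto v(y-a)$ on $(B\cap Z(P))\setminus\{a\}$. Its image is a co-analyzable interpretable subset of $\Gamma$, so $E$ is defined on it. The fiber integrals are the numbers $z(S_\gamma)=J(\gamma)$. They vanish for all but finitely many $\gamma$, and they vanish when the fiber is empty. By Lemma 3.1,
$$z(B)=\operatorname{mul}_aP+\sum_{\gamma:\ S_\gamma\subseteq B}J(\gamma)=N(B),$$
a contradiction. ∎

*Proof of Theorem C.* Since $E$ commutes with elementary extension, we may replace $H$ by a countable elementary substructure over which $P$ is defined. Write $L=\{a_1,a_2,\dots\}$.

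Suppose there is a bad ball. Lemma 3.2 gives a decreasing sequence of bad balls whose $j$th term omits $a_j$. Its intersection is empty. After deleting repetitions we have bad balls $B_1\supsetneq B_2\supsetneq\cdots$ with empty intersection.

Choose $b_j\in B_j\setminus B_{j+1}$. Then $(b_j)$ is a pseudocauchy sequence. The closed ball $b_j+(b_{j+1}-b_j)\mathcal O$ contains $B_{j+1}$, so its $N$-value is at least $1$. By (N4) the sequence has a pseudolimit in $L$. This pseudolimit lies in every $B_j$, a contradiction.

So no ball is bad. In particular $z(L)=\deg P$. ∎

## 4. The Euler characteristic on sets of finite rank

We show that the Euler characteristic of a system of differential equations, computed in a field $H[i]$, depends only on the quantifier-free type of its coefficients, and does so constructibly. Throughout this section, $L$ denotes a field $H[i]$ with $H$ a closed $H$-field.

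**Lemma 4.1.** *Every differential field $F$ embeds in some $L$.*

*Proof.* Write the algebraic closure of $F$ as $\mathbf k_0[i]$ with $\mathbf k_0$ real closed. The classical Taylor map $a\mapsto\sum_na^{(n)}t^n/n!$ embeds $F$ in $\mathbf k_0((t))[i]$ with derivation $d/dt$.

Order $\mathbf k_0((t))$ so that $-t$ is a positive infinitesimal. The convex hull of $\mathbf k_0$ is $\mathbf k_0[[t]]$. If $f>\mathbf k_0$, its leading term is $c(-t)^{-n}$ with $c>0$ and $n\ge1$. Then $f'$ has leading term $cn(-t)^{-n-1}>0$. So $\mathbf k_0((t))$ is an $H$-field, and (H1) applies. ∎

**Lemma 4.2.** *Let $\varphi(y)$ be a quantifier-free formula in one variable over a differential field $F$. Suppose all its solutions in extensions of $F$ are differentially algebraic over $F$. Then there are finitely many nonzero $P_j\in F\{Y\}$ and integers $n_j$ such that*
$$1_\varphi(y)=\sum_jn_j\operatorname{mul}_yP_j\tag{3}$$
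*for every $y$ in every differential field extension of $F$.*

*Proof.* We use standard facts about quantifier-free $1$-types over $F$; see [9]. These types form a noetherian space in the Kolchin topology. A differentially algebraic type $p$ has an irreducible minimal polynomial $P_p$. Its order, called the order of $p$, is the transcendence degree of the differential extension generated by a realization. The separant of $P_p$ does not vanish at $p$, so $\operatorname{mul}_pP_p=1$. Every other type at which $P_p$ vanishes has smaller order.

Let $f\ne0$ be a constructible $\mathbb Z$-valued function on this space that vanishes at the differentially transcendental type. The closure of its support has finitely many generic points, and they lie in the support. Hence the orders of the types in the support have a maximum $r$, attained at finitely many types $p_1,\dots,p_k$. The function
$$f-\sum_jf(p_j)\operatorname{mul}P_{p_j}$$
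is constructible and is supported on types of order less than $r$. By induction on $r$, $f$ is an integer combination of multiplicity functions. Apply this to $f=1_\varphi$. ∎

Let $\varphi(x,y)$ be a quantifier-free formula of the language of differential rings, without parameters, where $x$ and $y$ are tuples. Call it *thin in $y$* if $\varphi(a,b)$, in any differential field, implies that $b$ is differentially algebraic over $\mathbb Q\langle a\rangle$. By (H3), the sets $\varphi(a,L)$ are then co-analyzable.

A *quantifier-free function* is an integer combination of indicator functions of parameter-free quantifier-free formulas. It can be evaluated in any differential field.

**Proposition 4.3.** *If $\varphi(x,y)$ is thin in $y$, there is a quantifier-free function $e_\varphi(x)$ such that*
$$E(\varphi(a,L))=e_\varphi(a)$$
*for every $L$ and every tuple $a$ from $L$.*

*Proof.* First let $y$ be a single variable. Let $a$ be a tuple in a differentially closed field, and apply Lemma 4.2 to $\varphi(a,y)$ over $\mathbb Q\langle a\rangle$. After clearing denominators, the polynomials in (3) have the form $P_j(a,Y)$ with $P_j\in\mathbb Q\{x,Y\}$. Put $d_j=\deg P_j(a,Y)$.

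Consider the following first-order condition on $x$: each $P_j(x,Y)$ is nonzero of degree $d_j$, and for all $y$,
$$1_{\varphi}(x,y)=\sum_jn_j\operatorname{mul}_yP_j(x,Y).$$
In $\mathrm{DCF}_0$ it is equivalent to a quantifier-free formula $\theta(x)$, which holds of $a$. By compactness, finitely many such formulas $\theta$ cover all tuples in all differential fields.

Suppose a tuple $a'$ from some $L$ satisfies $\theta$. The displayed identity holds in a differentially closed extension of $L$, and therefore for all $y\in L$. Integrating and applying Theorem C gives
$$E(\varphi(a',L))=\sum_jn_jd_j .$$
This number depends only on $\theta$. Making the finitely many $\theta$ disjoint defines $e_\varphi$.

We continue by induction on the number of variables. Let $\varphi(x,y,u)$ be thin in $(y,u)$, with $u$ a single variable. The first case, with $(x,y)$ as parameters, gives a quantifier-free function $e(x,y)$. For $k\ne0$, let $\psi_k(x,y)$ express $e(x,y)=k$.

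Each $\psi_k$ is thin in $y$. Indeed, if $\psi_k(a,b)$ holds, embed $\mathbb Q\langle a,b\rangle$ in some $L$. Then $\varphi(a,b,L)$ has nonzero Euler characteristic, so it is nonempty. Hence $b$ is differentially algebraic over $\mathbb Q\langle a\rangle$.

By Fubini for $E$, the function $e_\varphi=\sum_{k\ne0}k\,e_{\psi_k}$ has the required property. ∎

*Proof of Theorem B(2).* A definable $X\subseteq K^n$ has finite Morley rank exactly when each of its projections to $K$ lies in the zero set of a nonzero differential polynomial [9]. By quantifier elimination, such an $X$ equals $\varphi(a,K)$ for a thin $\varphi$. To get thinness, add these equations to the formula, together with the requirement that each has a nonzero coefficient. Define
$$\chi(X)=e_\varphi(a).$$
By Proposition 4.3,
$$\chi(X)=E(X(L))\tag{4}$$
for every embedding in a field $L$ of a differential subfield of $K$ containing $a$. Here $X(L)$ is the solution set in $L$ of the quantifier-free formula.

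Two quantifier-free formulas that are equivalent in $K$ are equivalent in every extension of the differential field generated by their parameters. Lemma 4.1 and (4) therefore show that $\chi$ is well defined and satisfies (M1).

Let $X,W\in\operatorname{Fin}(K)$ and let $G\subseteq X\times W$ be definable. By Proposition 4.3, the sets $W_k=\{w\in W:\chi(G^w)=k\}$ form a finite definable partition of $W$. Embed a common field of definition in some $L$. The same proposition gives
$$W_k(L)=\{w\in W(L):E(G(L)^w)=k\}.$$
Hence
$$\chi(G)=E(G(L))=\sum_kk\,E(W_k(L))=\sum_kk\,\chi(W_k).$$
If $G$ is the graph of a map $X\to W$, the same formula for the other projection gives $\chi(G)=\chi(X)$. This proves (M2).

The level sets of $y\mapsto\operatorname{mul}_yP$ have the same quantifier-free definitions in $K$ and in $L$. So (1) follows from (4) and Theorem C.

Finally, (1) and Lemma 4.2 determine a Fubini measure on the finite-rank subsets of $K$. Applying (M2) to coordinate projections then determines it on all of $\operatorname{Fin}(K)$. ∎

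## 5. Arbitrary semirings, and optimality

For $X\in\operatorname{Fin}(K)$, let $\operatorname{ord}X$ be the maximum of $\operatorname{trdeg}(K\langle b\rangle/K)$ over the points $b$ of $X$ in elementary extensions. Put $\operatorname{ord}\emptyset=-\infty$.

It is well known that $\operatorname{ord}$ is definable in families and additive in fibrations. That is, it is a Fubini measure with values in $\mathbb N_{\rm trop}=(\mathbb N\cup\{-\infty\},\max,+)$. We recall why. For $X\subseteq K$, the facts in the proof of Lemma 4.2 show that $\operatorname{ord}X=r$ if and only if
$$Z(P_1)\setminus Z(Q)\subseteq X\subseteq Z(P_2)$$
for some $P_1,P_2$ of order $r$ and some nonzero $Q$ of lower order. (Nonzero scalars have order $-1$.) This is a union of definable conditions on the parameters of $X$, so compactness makes $\operatorname{ord}$ constructible in thin families. Additivity of transcendence degree then gives constructibility in several variables, by induction, and gives (M2).

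Sets of order $0$ are finite. Hence $\sigma=(\operatorname{ord},\chi)$ is a Fubini measure on $\operatorname{Fin}(K)$ with values in the subsemiring
$$\mathbb S=\{(-\infty,0)\}\cup\{(0,n):n\ge1\}\cup\{(d,e):d\ge1,\ e\in\mathbb Z\}$$
of $\mathbb N_{\rm trop}\times\mathbb Z$.

**Lemma 5.1** (Schanuel [10]). *The assignment $u\mapsto(1,-1)$ induces an isomorphism $\mathbb N[u]/(u=2u+1)\to\mathbb S$.*

*Proof.* A polynomial is sent to its degree and its value at $-1$. This map is onto and respects the relation. The relation gives $u^j=u^j+(u^j+u^{j-1})$ for $j\geq 1$. So a polynomial of degree $d$ absorbs $u^j+u^{j-1}$ for all $1\le j\le d$. Two polynomials of degree $d$ with the same value at $-1$ differ by an integer combination of these elements. They are therefore equal in the quotient. ∎

**Lemma 5.2.** *Let $\mu$ be a Fubini measure on $\operatorname{Def}(C)$, and put $U=\mu(C\setminus\{0,1\})$. Then $U=2U+1$, and $U$ determines $\mu$.*

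*Proof.* Squaring maps $C\setminus\{0,1,-1\}$ two-to-one onto $C\setminus\{0,1\}$. So $U=2U+1$, and $T=\mu(C^\times)=U+1$ satisfies $2T=T$.

Let $S\subseteq C^\times$ have $s\ge1$ elements. Choose $n\ge2$ such that $x\mapsto x^n$ is injective on $S$, and let $S'$ be the image of $S$. Put $V=\mu(C^\times\setminus S)$ and $V'=\mu(C^\times\setminus S')$. Then $V+s=V'+s=T$. The $n$th power map gives
$$V=nV'+(n-1)s=V'+(n-1)T=V'+T.$$
Thus $V+T=V$, and
$$V=V+sT=(V+s)+sU=T+sU.$$
So $U$ determines $\mu$ on the finite and cofinite subsets of $C$. These are all the definable subsets of $C$. Induction using coordinate projections, as in [3, §2], finishes the proof. ∎

*Proof of Theorem B(1).* Let $\mu$ be an $A$-valued Fubini measure on $\operatorname{Def}(C)$. By Lemmas 5.1 and 5.2 there is a semiring morphism $h\colon\mathbb S\to A$ with $h(1,-1)=U$. Then $h\circ\sigma$ is a Fubini measure on $\operatorname{Fin}(K)$.

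Formula (1) for $P=Y'$ gives $\chi(C)=1$. Hence $\sigma(C\setminus\{0,1\})=(1,-1)$. By Lemma 5.2, $h\circ\sigma$ agrees with $\mu$ on $\operatorname{Def}(C)$. ∎

*Proof of Theorem B(3).* Such a class contains a set of infinite rank. One of its projections to $K$ has a complement of finite rank, so $K$ belongs to the class.

Suppose $\mu$ is a ring-valued Fubini measure on the class. Squaring gives $\mu(K^\times)=2\mu(K^\times)$ and $\mu(C^\times)=2\mu(C^\times)$. Hence $\mu(K)=\mu(C)=1$.

Consider the Riccati map $K\to K$, $y\mapsto y'+y^2$. For $a\in K$, let $z_1,z_2$ be a $C$-basis of the solutions of $z''=az$. The fiber over $a$ is
$$\left\{\frac{z_1'+cz_2'}{z_1+cz_2}:c\in C\right\}\sqcup\left\{\frac{z_2'}{z_2}\right\},$$
and the parametrization by $c$ is injective. Every fiber therefore has measure $2$. So $1=\mu(K)=2\mu(K)=2$, and the ring is zero. ∎

## 6. Two consequences

**Corollary 6.1.** *In a differentially closed field, no set of finite Morley rank is in definable bijection with a proper cofinite subset of itself.*

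*Proof.* Removing $k$ points lowers $\chi$ by $k$. ∎

**Corollary 6.2.** *If $P=Y^{(r)}-Q(Y,\dots,Y^{(r-1)})$ with $Q$ a polynomial over $K$, then $\chi(Z(P))=\deg P$. Hence two equations of this form whose solution sets are in definable bijection have the same total degree.*

*Proof.* Every zero of $P$ has multiplicity $1$. Apply (1). ∎

For example, take $t\in K$ with $t'=1$. The Painlevé equations $y''=6y^2+t$ and $y''=2y^3+ty+\alpha$ have Euler characteristics $2$ and $3$ respectively, for every $\alpha$.

## References

1. M. Aschenbrenner, L. van den Dries, J. van der Hoeven, *Asymptotic Differential Algebra and Model Theory of Transseries*, Ann. of Math. Studies 195, Princeton, 2017.
2. M. Aschenbrenner, L. van den Dries, J. van der Hoeven, Dimension in the realm of transseries, *Contemp. Math.* 697 (2017), 23–39.
3. L. van den Dries, Extending Fubini measures, arXiv:2512.22662 (2025).
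4. L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge, 1998.
5. B. Herwig, E. Hrushovski, D. Macpherson, Interpretable groups, stably embedded sets, and Vaughtian pairs, *J. London Math. Soc.* 68 (2003), 1–11.
6. J. van der Hoeven, Complex transseries solutions to algebraic differential equations, technical report, Université d'Orsay, 2001.
7. J. Krajíček, T. Scanlon, Combinatorics with definable sets: Euler characteristics and Grothendieck rings, *Bull. Symbolic Logic* 6 (2000), 311–330.
8. D. Macpherson, C. Steinhorn, One-dimensional asymptotic classes of finite structures, *Trans. Amer. Math. Soc.* 360 (2008), 411–448.
9. D. Marker, Model theory of differential fields, in *Model Theory of Fields*, Lecture Notes in Logic 5, Springer, 1996.
10. S. Schanuel, Negative sets have Euler characteristic and dimension, in *Category Theory (Como, 1990)*, Lecture Notes in Math. 1488, Springer, 1991, 379–385.
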